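\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\mP{{\mathbb P}}
\def\mQ{{\mathbb Q}}
\def\mR{{\mathbb R}}
\def\mT{{\mathbb T}}
\def\mZ{{\mathbb Z}}

\begin{document}

\title[Symplectic 4-manifolds with $p_g=0$ and infinite $\pi_1$]
{Symplectic 4-manifolds with $p_g=0$, $K^2=1,2$ and infinite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reid's bound for the fundamental group of a numerical Campedelli surface fails for symplectic $4$-manifolds: there is a minimal one with $p_g=0$, $K^2=2$ and $\pi_1=\mZ/2\mZ*\mZ/2\mZ*\mZ/2\mZ$. There is another with $K^2=1$ and $\pi_1=\mZ/2\mZ*\mZ/2\mZ$. Both come from a rational surface by a rational blow-down along cycles of spheres. Applied to Klein's icosahedral surface, the surgery reaches $K^2=8$.
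\end{abstract}

\maketitle

A central question about surfaces of general type with $p_g=0$ is how $K^2$ restricts the fundamental group \cite{BCP}. For small $K^2$ the restriction is severe. The algebraic fundamental group has order at most $5$ for a numerical Godeaux surface ($K^2=1$) and at most $9$ for a numerical Campedelli surface ($K^2=2$); see \cite{Reid} and \cite[Chapter VII]{BHPV}. Lee and Park realized the trivial group \cite{LP}, and then $H_1=\mZ/2\mZ$ and $\mZ/3\mZ$ \cite{LP2}, for $K^2=2$. They replaced chains of spheres in a rational surface by Milnor fibers, and obtained a complex structure by $\mQ$-Gorenstein smoothing. Their method gives simply connected surfaces up to $K^2=4$ \cite{PPS}, and rational blow-down gives symplectic examples with $K^2=5$ \cite{RU}. Simply connected complex examples with $K^2=5,6$ \cite{Three} and symplectic ones with $K^2=8$ \cite{Pencils} have appeared very recently.

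Rational blow-down is a symplectic operation \cite{Gompf,Sym}, so one may ask whether the finiteness of the algebraic fundamental group for $K^2\le 2$ is already a symplectic phenomenon. We show that it is not. We say that a closed symplectic $4$-manifold has $p_g=0$ if $b_1=0$ and $b_2^+=1$. A minimal one is of general type if $K^2>0$ and $K\cdot[\omega]>0$.

The proof has two ingredients. The first is a symplectic surgery which replaces a \emph{cycle} of spheres by a rational homology \emph{circle}, namely a twisted interval bundle over a non-orientable $3$-manifold. As a smooth filling this goes back to Kawauchi \cite{Kaw}; see also Simone \cite{Sim} and Lidman--Piccirillo \cite{LiP}. Its double cover is the Liouville domain of Geiges \cite{Gei} and Mitsumatsu \cite{Mit}, and we glue it in by Symington's toric method \cite{Sym}. The second ingredient is a rational surface containing enough disjoint cycles. Our results are as follows.

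\begin{theorem}\label{thm-1}
For $d=1,2$ there is a minimal symplectic $4$-manifold of general type with $p_g=0$ and $K^2=d$ whose fundamental group is the free product of $d+1$ copies of $\mZ/2\mZ$.
\end{theorem}

\begin{theorem}\label{thm-2}
For each $d\in\{1,2,3,4,5,6,8\}$, rational blow-downs of $\mP^2\sharp16\overline{\mP}^2$ along cycles and $(-4)$-spheres give a minimal symplectic $4$-manifold of general type with $p_g=0$ and $K^2=d$. Its fundamental group maps onto $\mZ/2\mZ*\mZ/2\mZ$, and onto $\mZ/2\mZ*\mZ/2\mZ*\mZ/2\mZ$ if $d\geq2$. For $d=8$ the manifold is aspherical.
\end{theorem}

In particular, the example of Theorem~\ref{thm-1} with $K^2=2$ has a double cover whose fundamental group is free of rank two. We know no earlier symplectic example with $p_g=0$, $K^2=1$ or $2$, and infinite fundamental group. Aspherical examples with $K^2=8$ also arise from Luttinger surgery \cite{Bay}.

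These results are purely symplectic. We obtain no new complex surface, and we do not settle whether simply connected complex surfaces of general type with $p_g=0$ and $K^2=7,8$ exist. The value $d=7$ is missing from Theorem~\ref{thm-2}.

\section{The main construction of manifolds with $K^2=1,2$}\label{sec-1}

{\em Notations.} For odd $n\geq3$, an \emph{$n$-cycle} is a cycle of $n$ embedded spheres of square $-3$, in which consecutive spheres meet once, transversally and positively. A \emph{$1$-cycle} is an immersed sphere with one positive node and normal Euler number $-3$. Its homology class has square $-1$. The components of an $n$-cycle span a negative definite lattice.

\begin{proposition}\label{pro-surgery}
Let $n$ be odd, and let $T$ be an $n$-cycle of symplectic spheres of equal area in a symplectic $4$-manifold $Z$. Then $Z\setminus T$ embeds symplectically as an open subset of a symplectic $4$-manifold $(Z\setminus T)\cup V_n$, which is closed if $Z$ is. Here $V_n$ is a compact interval bundle such that

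(i) $H_*(V_n;\mQ)\cong H_*(S^1;\mQ)$, and $V_n$ and $\partial V_n$ are aspherical;

(ii) $\partial V_n$ is connected, and $\pi_1(\partial V_n)$ is a subgroup of index two in $\pi_1(V_n)$.
\end{proposition}

\begin{proof}
Let $\mT=\mR^2/\mZ^2$, and give $\mR^2\times\mT$ the form $dp_1\wedge dq_1+dp_2\wedge dq_2$. Put
\[
B=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad \beta(p,q)=(Bp,B^{-1}q).
\]
Since $B$ is symmetric, $\beta$ is a symplectomorphism. Let $\varphi=(1+\sqrt5)/2$, $u=\varphi p_1+p_2$ and $v=p_1-\varphi p_2$. Then $B$ acts by $(u,v)\mapsto(\varphi u,-\varphi^{-1}v)$. The action on the half-plane $\{u>0\}$ is free and proper, so
\[
\widehat V=(\{u>0\}\times\mT)/\langle\beta^n\rangle
\]
is a symplectic manifold.

Let $c$ be the area of a component of $T$. For $j\in\mZ$ put $\nu_j=B^{2j}(1,0)$, and let
\[
\Delta=\{p\in\mR^2\mid \langle\nu_j,p\rangle\geq c\ \text{ for all } j\},
\qquad
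\langle\nu_j,p\rangle=\frac{\varphi^{2j+1}u+\varphi^{-2j}v}{\varphi^2+1}.
\]
The second formula shows that $\Delta=\{u>0,\ v\geq h(u)\}$ for a positive, continuous, piecewise linear function $h$. The polygon $\Delta$ is invariant under $B^2$, and
\[
\det(\nu_j,\nu_{j+1})=1,\qquad \nu_{j-1}+\nu_{j+1}=3\nu_j .
\]
Its edge with normal $\nu_0$ joins $(c,-c)$ to $(c,0)$, so every edge has lattice length $c$. Hence the symplectic toric manifold over $\Delta$ is the union of $\operatorname{int}\Delta\times\mT$ and an infinite chain of $(-3)$-spheres of area $c$, which meet orthogonally. The map $\beta^2$ extends to this manifold and shifts the chain by one step. The quotient $N$ by $\beta^{2n}$ contains an $n$-cycle $T_0$, and
\[
N\setminus T_0=(\operatorname{int}\Delta\times\mT)/\langle\beta^{2n}\rangle .
\]

As $n$ is odd, $B^n$ changes the sign of $v$, so $\Delta$ and $B^n\Delta$ are disjoint. Thus $N\setminus T_0$ is an open subset of $\widehat V$. Define $V_n$ to be its complement. It lies over the region between $\Delta$ and $B^n\Delta$, so it is a compact interval bundle over the hypersurface $\{v=0\}$. Its boundary is a connected double cover of this hypersurface, which gives (ii). The hypersurface is the mapping torus of $B^{-n}$ on $\mT$. This matrix has determinant $-1$ and no eigenvalue $1$, which gives (i).

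After a small isotopy through symplectic configurations, the branches of $T$ meet orthogonally \cite[Lemma 2.3]{Gompf}. A neighborhood of $T$ is then symplectomorphic to a neighborhood $U$ of $T_0$. This is the usual neighborhood theorem (cf. \cite{GS}): one identifies Darboux charts at the nodes, extends along the spheres using the equality of areas and of normal Euler numbers, and applies Moser's argument. Finally, glue $Z\setminus T$ to the open neighborhood $V_n\cup(U\setminus T_0)$ of $V_n$ in $\widehat V$ along $U\setminus T_0$.
\end{proof}

We call this operation the \emph{rational blow-down along $T$}. The rational surface to which we first apply it is a double plane. Its branch curve is built from the classical quintic with three ramphoid cusps.

\begin{lemma}\label{lem-quintic}
There are an irreducible plane quintic $Q$ and non-concurrent lines $L_0,L_1,L_2$ with the following properties. The singularities of $Q$ are three non-collinear points $P_0,P_1,P_2$ of type $A_4$. The line $L_j$ meets $Q$ with multiplicity $4$ at $P_j$ and transversally at one other point. No point $L_i\cap L_j$, $i\neq j$, lies on $Q$.
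\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/3}$, and let $\lambda$ be a root of $4\lambda^2-7\lambda+4$. Then $1-\lambda+\lambda^2=3\lambda/4$, and $\lambda^3\neq0,-1$. Put
\[
\ell_j(t)=(t-\zeta^j)^4(t+\lambda\zeta^j),\qquad j=0,1,2 .
\]
The six roots occurring here are distinct, so $(\ell_0:\ell_1:\ell_2)$ is a morphism $\mP^1\to\mP^2$ of degree $5$. Its image $Q$ is not a line. Otherwise it would have three ramification points of index $4$, while a degree $5$ self-map of $\mP^1$ has total ramification $8$. Hence $Q$ is a rational quintic and the morphism is its normalization.

Let $L_j$ be the coordinate lines and let $P_j$ be the image of $\zeta^j$. The assertions about the lines follow from the factorization of $\ell_j$. At $t=1$ the function $\ell_0/\ell_2$ vanishes to order $4$, and the logarithmic derivative of $\ell_1/\ell_2$ equals
\[
\frac4{1-\zeta}-\frac4{1-\zeta^2}+\frac1{1+\lambda\zeta}-\frac1{1+\lambda\zeta^2}
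=(\zeta-\zeta^2)\Big(\frac43-\frac{\lambda}{1-\lambda+\lambda^2}\Big)=0 .
\]
So the branch at $t=1$ is singular. It is not an ordinary cusp, because it has contact $4$ with a smooth curve. Its $\delta$-invariant is therefore at least $2$. The same holds at $\zeta$ and $\zeta^2$, since $\ell_{j+1}(\zeta t)=\zeta^5\ell_j(t)$ with indices modulo $3$.

The $\delta$-invariants of a rational quintic add up to $6$. Thus each $P_j$ is unibranch with $\delta=2$, that is, of type $A_4$, and there are no other singularities. A line through all three points would meet $Q$ at least six times, which is impossible.
\end{proof}

\noindent{\bf Main Construction.} Consider the double cover of $\mP^2$ branched along the octic $Q+L_0+L_1+L_2$. Away from the $P_j$ this octic has six nodes and no other singularities. We take the canonical resolution \cite[III.7, V.22]{BHPV}. Each node gives a $(-2)$-curve.

Near $P_j$ choose coordinates in which $L_j=\{x=0\}$ and $Q$ is given by
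\[
y=s^2,\qquad x=as^4+bs^5+\cdots,\qquad ab\neq0 .
\]
The octic has a triple point there. Blow it up, with $x=x_1y$. The exceptional curve $e_1=\{y=0\}$ joins the branch locus. The new branch curve has a quadruple point, formed by $e_1$, the line $x_1=0$, and an ordinary cusp with tangent $x_1=ay$.

Blow up this point, with $x_1=x_2y$. The second exceptional curve $e_2$ is not in the branch locus, and the branch curve is now smooth over $P_j$. It meets $e_2$ transversally at $x_2=0$ and $x_2=\infty$, and is simply tangent to it at $x_2=a$. So the preimage of $e_2$ is the nodal rational curve $w^2=x_2(x_2-a)^2$, of square $-2$. The reduced preimage of $e_1$ is a $(-1)$-curve meeting it once. Contract this $(-1)$-curve. The nodal curve becomes a $1$-cycle $T_j$.

Let $Z$ be the resulting smooth surface, and let $H$ be the pull-back to $Z$ of a line. Only the three quadruple points contribute to the formulas for the canonical resolution, and we obtain
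\[
K_Z=H-T_0-T_1-T_2,\qquad H^2=2,\qquad K_Z^2=-1,\qquad \chi(\mathcal O_Z)=4-3=1 .
\]
Sections of $K_Z$ correspond to lines through $P_0,P_1,P_2$. Hence $p_g(Z)=q(Z)=0$.

We define $X_2$ to be the rational blow-down of $Z$ along $T_0,T_1,T_2$, and $X_1$ to be the rational blow-down along $T_1,T_2$. The K\"ahler form on $Z$ is chosen in the next section.

\section{Proof of minimality and computation of $\pi_1$}\label{sec-2}

We compute the invariants in a form which also covers Section~\ref{sec-3}. There we use pairs of smooth rational $(-3)$-curves meeting once. Smoothing the node of such a pair gives a symplectic $(-4)$-sphere. Its neighborhood can be replaced symplectically by the rational ball $B_{2,1}$, by taking the sum with $\mP^2$ along a conic \cite{Gompf}.

\begin{proposition}\label{pro-inv}
Let $Z$ be a smooth projective surface with $p_g=q=0$. Suppose that it contains disjoint holomorphic curves $T_1,\ldots,T_k,R_1,\ldots,R_r$, where $T_i$ is an $n_i$-cycle with $n_i$ odd, and $R_j$ is a pair of $(-3)$-curves as above. Assume that some ample class $A$ has the same degree on all components of each $T_i$, and that
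\[
D=K_Z+\sum_iT_i+\frac12\sum_jR_j
\]
is nef with $D^2>0$. Then, for a suitable K\"ahler form on $Z$, the rational blow-down $X$ along all these curves is minimal of general type, with $p_g=0$ and
\[
K_X^2=D^2=K_Z^2+\sum_i n_i+r .
\]
The group $\pi_1(X)$ maps onto the free product of $k$ copies of $\mZ/2\mZ$. This map is an isomorphism if $r=0$ and $Z\setminus\bigcup T_i$ is simply connected.
\end{proposition}

\begin{proof}
Take a K\"ahler form in the class $D+\epsilon A$, with $\epsilon>0$. Let $C$ be the union of the cycles and the $(-4)$-spheres, and let $Z_0$ be the complement of a small regular neighborhood of $C$. Then $X$ is the union of $Z_0$, the $V_{n_i}$, and $r$ rational balls. The two symplectic forms agree on $Z_0$.

We use rational coefficients. Let $\Lambda\subset H_2(Z)$ be the orthogonal complement of the components of $C$. Since these span a negative definite subspace, $\Lambda$ is nondegenerate with one positive direction. The map
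\[
H_2(Z)\longrightarrow H_2(Z,Z_0)\cong H^2(C)
\]
is onto, with kernel $\Lambda$. Therefore $H_1(Z_0)=0$, and $H_2(Z_0)$ maps onto $\Lambda$. By excision, duality and Proposition~\ref{pro-surgery}(i), we have $H_1(X,Z_0)=H_2(X,Z_0)=0$. Therefore $b_1(X)=0$, and $H_2(Z_0)$ maps onto $H_2(X)$.

Both surjections preserve intersection numbers and have nondegenerate targets, so both kernels equal the radical of $H_2(Z_0)$. This identifies $H_2(X)$ with $\Lambda$, and $b_2^+(X)=1$. Under this identification, $K_X$ and $[\omega_X]$ are the orthogonal projections of $K_Z$ and $D+\epsilon A$. By adjunction, $D$ is orthogonal to every component of $C$. Thus
\[
K_X=D,\qquad [\omega_X]=D+\epsilon A',
\]
where $A'$ is the projection of $A$. The formula for $D^2$ follows from $K_Z\cdot T_i=n_i$ and $K_Z\cdot R_j=2$. Moreover $K_X\cdot[\omega_X]=D^2+\epsilon D\cdot A>0$.

The class of a symplectic $(-1)$-sphere in $X$ would lie in the set
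\[
\{E\in\Lambda\otimes\mR\mid E^2=-1,\ D\cdot E=-1\}.
\]
This set does not depend on $\epsilon$, and it is compact because $D^\perp$ is negative definite. For small $\epsilon$ the class $D+\epsilon A'$ is negative on it. A symplectic sphere has positive area, so for such $\epsilon$ the manifold $X$ is minimal.

Finally we apply van Kampen's theorem. Dividing $\pi_1(X)$ by the normal closure of the images of $\pi_1(Z_0)$ and of the groups of the rational balls leaves the free product of the groups $\pi_1(V_{n_i})/\pi_1(\partial V_{n_i})$. Each of these is $\mZ/2\mZ$ by Proposition~\ref{pro-surgery}(ii). If $r=0$ and $\pi_1(Z_0)=1$, nothing has been divided out.
\end{proof}

We return to the double plane $Z$ of Section~\ref{sec-1}.

\begin{lemma}\label{lem-pi}
The surface $Z$ is rational. The complement in $Z$ of any union of the cycles $T_j$ is simply connected.
\end{lemma}

\begin{proof}
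In the canonical resolution, $Q$ is blown up at six double points and at the three nodes of the octic which lie on it. Its proper transform has square $25-24-3=-2$, so the ramification curve over it is a $(-1)$-curve in $Z$. This curve meets once each of the three $(-2)$-curves over those nodes. Contracting it produces $(-1)$-curves which meet each other, so $Z$ has Kodaira dimension $-\infty$. As $q(Z)=0$, it is rational.

Hence the fundamental group of the complement is normally generated by the meridians of the removed curves $T_j$, which are irreducible. The ramification curve over $L_j$ is a smooth sphere. It meets $T_j$ transversally in the single point $x_2=0$, and it misses the other two cycles. So the meridian of $T_j$ bounds a disk in the complement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
The condition on $A$ in Proposition~\ref{pro-inv} is empty for $1$-cycles. For $X_2$ we have $D=H$, which is nef with $D^2=2$. For $X_1$ we have $D=H-T_0$, with $D^2=1$. This is the class of the proper transform of a general line through $P_0$. These curves move in a pencil without fixed components, so $D$ is again nef. The theorem now follows from Proposition~\ref{pro-inv} and Lemma~\ref{lem-pi}.
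\end{proof}

\section{Manifolds with $K^2$ up to $8$}\label{sec-3}

For Theorem~\ref{thm-2} we need a rational surface with longer cycles. A classical line arrangement provides one.

\medskip

\noindent{\bf Main Construction.} The $15$ mirror planes of the icosahedron define $15$ lines in $\mP^2$. They meet in $6$ fivefold, $10$ triple and $15$ double points, corresponding to the rotation axes. Each line contains two points of each kind.

The mirrors fall into five mutually orthogonal triples, on which the rotation group $A_5$ acts in the standard way. These give five triangles, whose vertices are the $15$ double points. No two mirrors through a fivefold or threefold axis are orthogonal. So every fivefold point lies on all five triangles, and every triple point lies on three of them. Since $A_5$ is transitive on the ten three-element subsets $t\subset\{1,\ldots,5\}$, each such set of triangles occurs for exactly one triple point.

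Blow up the fivefold and the triple points. We obtain Klein's icosahedral surface $Z'=\mP^2\sharp16\overline{\mP}^2$, with $K_{Z'}^2=-7$. Each line becomes a $(-3)$-curve, and the triangles become disjoint $3$-cycles $T_1,\ldots,T_5$. Let $F_t$ be the exceptional curve over the triple point indexed by $t$. Since $T_1$ comes from a cubic passing simply through all the blown-up points except the triple points with $1\notin t$, we have
\begin{equation}\label{eq-K}
K_{Z'}=-T_1+\sum_{t\not\ni1}F_t .
\end{equation}

Choose $(k,r)$ according to the following table, in which $d=-7+3k+r$.
\[
\begin{array}{c|ccccccc}
d&1&2&3&4&5&6&8\\ \hline
k&2&3&3&3&4&4&5\\
r&2&0&1&2&0&1&0
\end{array}
\]
For $1\le j\le r$, let $R_j$ be the union of two sides of $T_{k+j}$. When $d=1$, we require each $R_j$ to contain the side which meets $F_{\{3,4,5\}}$. Let $X'_d$ be the rational blow-down of $Z'$ along $T_1,\ldots,T_k,R_1,\ldots,R_r$.

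\begin{proof}[Proof of Theorem~\ref{thm-2}]
We check the hypotheses of Proposition~\ref{pro-inv}. An $A_5$-invariant ample class has the same degree on all $15$ lines. By \eqref{eq-K},
\[
D=\sum_{i=2}^kT_i+\frac12\sum_{j=1}^rR_j+\sum_{t\not\ni1}F_t
\]
is effective, so it suffices to test nefness on these components. The degree of $D$ on a component of one of these $T_i$ is $1+(-3+2)=0$. On a component of $R_j$ it is $1+\frac12(-3+1)=0$. Furthermore
\[
D\cdot F_t=-1+\big|t\cap\{1,\ldots,k\}\big|+\frac12\sum_jR_j\cdot F_t .
\]
This is nonnegative whenever $t$ meets $\{1,\ldots,k\}$. The only other case is $k=2$ and $t=\{3,4,5\}$, where it equals $-1+\frac12+\frac12=0$ by the choice of $R_1$ and $R_2$. Hence $D$ is nef with $D^2=d$, and Proposition~\ref{pro-inv} gives every assertion except the last.

For $d=8$ we use a theorem of Hirzebruch \cite{Hir}. It says that $Z'\setminus(T_1\cup\cdots\cup T_5)$ is the quotient of the product of two upper half-planes by the principal congruence subgroup of level $2$ of the Hilbert modular group of $\mQ(\sqrt5)$, which acts freely, and that the $T_i$ resolve its five cusps. The complement $Z_0$ of a regular neighborhood of the cycles is therefore aspherical, and its boundary components are $\pi_1$-injective. By Proposition~\ref{pro-surgery}, $X'_8$ is a union of aspherical pieces along aspherical boundaries which are $\pi_1$-injective on both sides. Hence it is aspherical.
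\end{proof}

\end{document}
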